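\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\bigabs}[1]{\bigl\lvert #1 \bigr\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\Hproduct}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\rat}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The complete atlas of products]{The complete atlas of products for wave-Sobolev spaces on $\R^{1+n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
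We find necessary and sufficient conditions for the product estimate $H^{s_1,b_1}\cdot H^{s_2,b_2}\hookrightarrow H^{-s_0,-b_0}$ between wave-Sobolev spaces on $\R^{1+n}$, for every $n\ge1$ and all real exponents. D'Ancona, Foschi and Selberg showed that the exponents must lie in a polyhedron $\Omega\subset\R^6$, and for $n\le3$ they proved the estimate away from certain edges of $\Omega$. We decide every point of $\Omega$ in every dimension. The answer consists of five boundary rules, which have the same form for all $n\ge2$ and simplify for $n=1$. In particular, the product law which those authors expected for $n\ge4$ is true, whereas their boundary rules are not necessary, even if $n=3$ and all the $b_j$ are positive.
\end{abstract}

\maketitle
\tableofcontents

\section{Wave-Sobolev spaces and their products}\label{A}

Let $n\ge1$. We write $X=(\tau,\xi)\in\R\times\R^n$ for a space-time frequency, $\widetilde u$ for the space-time Fourier transform of $u$, and $\norm{\cdot}$ for the norm of $L^2(\R^{1+n})$. As usual, $\angles{\cdot}=(1+\abs{\cdot}^2)^{1/2}$. The \emph{wave-Sobolev space} $H^{s,b}$ is obtained by completing the Schwartz class in the norm
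\[
  \norm{u}_{H^{s,b}}=\bigl\lVert\angles{\xi}^s\angles{\abs\tau-\abs\xi}^b\,\widetilde u(\tau,\xi)\bigr\rVert .
\]
We call $\bigabs{\abs\tau-\abs\xi}$ the \emph{modulation} of $X$. The role of these spaces in the theory of nonlinear wave equations is surveyed in \cite{KS}.

\begin{definition}
Following \cite{DFS}, we call a real matrix $\Hproduct{s_0&s_1&s_2\\b_0&b_1&b_2}$ a \emph{product} if
\begin{equation}\label{A:1}
  \norm{uv}_{H^{-s_0,-b_0}}\lesssim\norm{u}_{H^{s_1,b_1}}\norm{v}_{H^{s_2,b_2}}
  \qquad\text{for all $u,v\in\mathcal S(\R^{1+n})$}.
\end{equation}
\end{definition}

Implicit constants may depend on $n$ and on the six exponents.

The problem of listing all products was taken up by D'Ancona, Foschi and Selberg \cite{DFS}. They found 21 necessary linear inequalities, which cut out a polyhedron $\Omega\subset\R^6$. For $n=3$ they proved \eqref{A:1} at the points of $\Omega$ where at most one of the inequalities is an equality, and also at some points of the \emph{edges}, where two or more are equalities. They treated $n=1,2$ in \cite{DFS2}. Two questions are left open in \cite{DFS}: whether the same law holds for $n\ge4$, and which points of the edges are products.

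Several other results bear on these questions. Foschi and Klainerman \cite{FK} determined the bilinear $L^2$ estimates for two free waves when $n\ge2$, endpoints included; this concerns the range where two of the $b_j$ exceed $\frac12$. Tao \cite{Tao} obtained sharp bounds for the individual dyadic pieces of such estimates, which leaves the problem of summing them. For $n\ge4$, Pecher \cite{Pecher} proved a part of the expected law, with $b_0=0$ and $b_1=b_2$ close to $\frac12$. For the related half-wave spaces in one dimension, Candy \cite{Candy} gave conditions which are sharp up to the cases of equality.

Here we answer both questions. Theorems \ref{B:Thm1} and \ref{B:Thm2} describe the set of products exactly, for every $n$. They have the following consequences for the expectations stated in \cite[Remarks 2.4 and 2.6]{DFS}.
\begin{itemize}
\item The product law of \cite{DFS} holds in all dimensions.
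\item The boundary rule of \cite{DFS} which involves only the $b_j$ is necessary in all dimensions.
\item The two other boundary rules of \cite{DFS}, which were expected to be necessary for nonnegative $b_j$, are not.
\end{itemize}

We work with the dual form of \eqref{A:1}. Put $w_j(X)=\angles{\xi}^{s_j}\angles{\abs\tau-\abs\xi}^{b_j}$ and
\[
  I=\iiint\frac{f_0(X_0)f_1(X_1)f_2(X_2)}{w_0(X_0)w_1(X_1)w_2(X_2)}\,\delta(X_0+X_1+X_2)\d X_0\d X_1\d X_2 .
\]
Then \eqref{A:1} holds if and only if
\begin{equation}\label{A:2}
  I\lesssim\norm{f_0}\norm{f_1}\norm{f_2}\qquad\text{for all nonnegative $f_0,f_1,f_2\in L^2$};
\end{equation}
see \cite[\S1]{DFS}. In particular, the order of the three columns is immaterial.

\section{The sharp product law}\label{B}

\subsection{The polyhedron}
Let $\bar s=s_0+s_1+s_2$ and $\bar b=b_0+b_1+b_2$. For $\{j,k,l\}=\{0,1,2\}$ define
\begin{align*}
  A&=\bar b-\tfrac12, & B_j&=b_k+b_l, & C&=\bar s+\bar b-\tfrac{n+1}2,\\
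  D_j&=\bar s+b_k+b_l-\tfrac n2, & E_j&=\bar s+b_j-\tfrac{n-1}2, & F&=\bar s-\tfrac{n+1}4,\\
  G_j&=\bar s+s_k+s_l+b_j-\tfrac n2, & H_j&=s_k+s_l+b_j, & K_j&=s_k+s_l .
\end{align*}
The polyhedron $\Omega$ of \cite{DFS} is the set where these 21 numbers are nonnegative.

\subsection{The rules on the boundary}
Each of the following rules is understood to apply for all $j\in\{0,1,2\}$, and \eqref{R2} for all $k\ne j$.
\begin{align}
  \label{R1}&\text{At most one of $A$, $B_j$ is zero.}\\
  \label{R2}&\text{At most one of $C$, $D_j$, $E_k$ is zero.}\\
  \label{R3}&\text{At most one of $F$, $G_j$, $K_j$ is zero.}\\
  \label{R4}&\text{At most one of $E_j$, $H_j$ is zero.}\\
  \label{R5}&\text{If $s_j=\tfrac n2$ and $K_j=0$, then none of $A$, $B_0$, $B_1$, $B_2$ is zero.}
\end{align}

\subsection{Statement of the law}

\begin{theorem}\label{B:Thm1}
Let $n\ge2$. The matrix $\Hproduct{s_0&s_1&s_2\\b_0&b_1&b_2}$ is a product if and only if it belongs to $\Omega$ and satisfies \eqref{R1}--\eqref{R5}.
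\end{theorem}

In one space dimension there are fewer obstructions.

\begin{theorem}\label{B:Thm2}
Let $n=1$. The matrix $\Hproduct{s_0&s_1&s_2\\b_0&b_1&b_2}$ is a product if and only if it belongs to $\Omega$ and satisfies \eqref{R1}, \eqref{R2} and, for all $j$, the following rule.
\begin{equation}\label{R6}
  \text{At most one of $F$, $K_j$ is zero.}
\end{equation}
\end{theorem}

For $n=1$, rule \eqref{R6} makes the hypothesis of \eqref{R5} impossible. We may therefore use \eqref{R5} in the sufficiency proof of both theorems.

\begin{remark}
For $\{j,k,l\}=\{0,1,2\}$ we have the identity
\begin{equation}\label{B:1}
  C+E_k=D_j+D_l .
\end{equation}
Thus $C$ and $E_k$ cannot vanish together on $\Omega$ unless $D_j$ and $D_l$ vanish too. Moreover,
\begin{equation}\label{B:2}
  C=A+\sigma,\qquad D_j=B_j+\sigma,\qquad\text{where }\sigma=\bar s-\tfrac n2,
\end{equation}
so a violation of \eqref{R5} involves at least three zeros. Hence, for $n\ge2$, a point of $\Omega$ at which exactly two of the 21 numbers vanish is a product unless they form one of the 24 pairs
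\[
  (A,B_j),\ \ (C,D_j),\ \ (D_j,E_k)_{j\ne k},\ \ (F,G_j),\ \ (F,K_j),\ \ (G_j,K_j),\ \ (E_j,H_j).
\]
Rule \eqref{R5} does not follow from the others: for $n\ge2$, the only zeros at $\Hproduct{n/2&0&0\\1/6&1/6&1/6}$ are $A$, $C$ and $K_0$.
\end{remark}

\begin{remark}
As in \cite{DFS}, fewer hypotheses are needed for a single frequency interaction. Our bound for the part of $I$ where $\abs{\xi_0}\le\min(\abs{\xi_1},\abs{\xi_2})$ does not involve $G_j,H_j,K_j$ for $j\ne0$. It involves $G_0$ only where $\tau_1\tau_2<0$, and $H_0$ only where $\tau_1\tau_2>0$.
\end{remark}

\subsection{Plan of the proof}
Necessity is proved in \S\ref{F}. The examples are modelled on those of \cite[\S3]{DFS}, but one of the three functions is spread over many dyadic scales, so that logarithmic divergences are detected.

Sufficiency occupies \S\S\ref{N}--\ref{P3}. We divide into cases by the geometry of the interaction, whatever the signs of the $b_j$. In most cases we apply the Cauchy--Schwarz inequality once, to a whole union of dyadic pieces, freezing the one of the two high frequencies which has the larger modulation. This fixes two dyadic parameters at no cost, and the boundary rules are what is needed to sum over the others. Two transversal interactions remain. One is handled by localization to cubes, the other by a square-summed bilinear estimate, Lemma \ref{N:Lem3}. In \S\ref{Z} we compare our rules with those of \cite{DFS}.

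\section{Counterexamples}\label{F}

The letters $L,M,N,R,\Lambda,\lambda$, with or without indices, denote numbers in $\{1,2,4,\dots\}$. The next lemma accounts for the form of the rules, and will serve in both halves of the proof.

\begin{lemma}\label{F:Lem1}
Fix $\gamma_1,\dots,\gamma_m\in\R$, positive integers $k_1,\dots,k_m$, and $0<c\le1$. Consider the sum of $x_1^{-\gamma_1}\cdots x_m^{-\gamma_m}$ over all $x_\nu\in2^{\mathbb Z}$ such that $x_\nu\ge c$ and $x_1^{k_1}\cdots x_m^{k_m}=x$. This sum is bounded uniformly in $x>0$ if and only if all the $\gamma_\nu$ are nonnegative and at most one of them is zero.
\end{lemma}

\begin{proof}
If the condition holds, the variable with the smallest exponent is determined by the others, and these are summed by convergent geometric series. Conversely, take $x=2^{\mu k_1\cdots k_m}$ with an integer $\mu\to\infty$. The term in which only $x_\nu$ differs from $1$ shows that $\gamma_\nu\ge0$. If two exponents vanish, then at least $\mu$ terms are equal to $1$.
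\end{proof}

For the rest of this section we assume \eqref{A:2}. Let $U,V,W\subset\R^{1+n}$ be bounded sets of positive measure with $U+V\subset W$. Choose $f_0=\chi_U/w_0$, $f_1=\chi_V$ and $f_2=\chi_{-W}$, as in the proof of the tensored box lemma of \cite{Tao}. Since $w_2$ is even,
\[
  I\ge\frac{\abs V}{\sup_Vw_1\,\sup_Ww_2}\int_Uw_0^{-2},
\]
and \eqref{A:2} yields
\begin{equation}\label{F:1}
  \int_Uw_0^{-2}\lesssim\frac{\abs W}{\abs V}\,\sup_Vw_1^2\,\sup_Ww_2^2 .
\end{equation}
By symmetry, each condition need only be proved for one choice of indices. Below, $\lambda$ is large, $\xi=(\xi^1,\xi')\in\R\times\R^{n-1}$, and $e=(1,0,\dots,0)\in\R^n$. Conditions on $\xi'$ are void if $n=1$.

\subsection{The conditions on $A$ and $B_j$}
Take $U=\{\abs\tau\le\lambda,\ \abs\xi\le1\}$, $V=U+(10\lambda,0)$ and $W=2U+(10\lambda,0)$. Then \eqref{F:1} gives $\sum_{L\le\lambda}L^{1-2b_0}\lesssim\lambda^{2B_0}$, that is,
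\[
  \sum_{L\le\lambda}L^{-2A}\rat\lambda L^{-2B_0}\lesssim1 .
\]
By Lemma \ref{F:Lem1}, $A,B_0\ge0$ and \eqref{R1} holds.

\subsection{The conditions on $C$, $D_j$ and $E_k$}
Let
\[
  U=\{\bigabs{\tau-\abs\xi}\le\lambda,\ \abs{\xi-10\lambda e}\le\lambda\},
  \quad\text{so that}\quad
  \int_Uw_0^{-2}\sim\lambda^{n-2s_0}\sum_{L\le\lambda}L^{1-2b_0}.
\]
First take
\[
  V=\{\abs{\tau+10\lambda}\le\lambda,\ \abs{\xi-30\lambda e}\le\lambda\},\qquad
  W=\{\abs\tau\le3\lambda,\ \abs{\xi-40\lambda e}\le2\lambda\}.
\]
The right side of \eqref{F:1} is comparable to $\lambda^{2K_0+2B_0}$. Next take
\[
  V=\{\bigabs{\tau+\abs\xi}\le1,\ \abs{\xi-10\lambda e}\le\lambda\},\qquad
  W=\{\abs\tau\le4\lambda,\ \abs{\xi-20\lambda e}\le2\lambda\}.
\]
Now the right side is comparable to $\lambda^{1+2K_0+2b_2}$. The two resulting inequalities are
\[
  \sum_{L\le\lambda}L^{-2C}\rat\lambda L^{-2D_0}\lesssim1,\qquad
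  \sum_{L\le\lambda}L^{-2D_1}\rat\lambda L^{-2E_2}\lesssim1 .
\]
Hence $C,D_j,E_k\ge0$, $C+D_j>0$, and $D_j+E_k>0$ for $j\ne k$. Together with \eqref{B:1}, this proves \eqref{R2}.

\subsection{The conditions on $F$, $G_j$ and $K_j$}
Take
\[
  U=\{\abs{\tau-\xi^1}\le1,\ \abs{\xi^1}\le\lambda,\ \abs{\xi'}\le\sqrt\lambda\},
\]
$V=U+10\lambda(1,e)$ and $W=2U+10\lambda(1,e)$. The modulation is $O(1)$ on $V$ and $W$, so $\int_Uw_0^{-2}\lesssim\lambda^{2K_0}$.

Suppose that $n\ge2$. For $R\le M$ with $MR\le\lambda$, consider the part of $U$ where
\[
  M/2<\xi^1\le M,\qquad MR/2<\abs{\xi'}^2\le MR .
\]
These parts are disjoint, and have measure comparable to $M(MR)^{(n-1)/2}$. On each of them $\abs\xi\sim M$ and $\abs\xi-\xi^1\sim R$, so that $w_0\sim M^{s_0}R^{b_0}$. Therefore
\[
  \sum_{R\le M\le\lambda/R}R^{-2G_0}\rat MR^{-2F}\rat{\lambda}{MR}^{-2K_0}\lesssim1 .
\]
The three bases $x_1,x_2,x_3$ run through all dyadic numbers $\ge1$ with $x_1^2x_2x_3=\lambda$. Lemma \ref{F:Lem1} gives $F,G_0,K_0\ge0$ and \eqref{R3}.

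If $n=1$, the modulation is $O(1)$ on $U$ as well, and we get
\[
  \sum_{M\le\lambda}M^{-2F}\rat\lambda M^{-2K_0}\lesssim1 .
\]
This gives $F,K_0\ge0$ and \eqref{R6}. In this dimension $G_0=F+H_0$, so $G_0\ge0$ will follow from the next example.

\subsection{The conditions on $E_j$ and $H_j$}
Let $U_0=\{\abs\tau\le1,\ \abs{\xi^1}\le1,\ \abs{\xi'}\le\sqrt\lambda\}$, and take
\[
  U=U_0-(2\lambda,0),\qquad V=U_0+\lambda(1,e),\qquad W=2U_0+\lambda(-1,e).
\]
The modulation is comparable to $\lambda$ on $U$, and is $O(1)$ on $V$ and $W$. Thus
\[
  \int_{\abs{\xi^1}\le1,\ \abs{\xi'}\le\sqrt\lambda}\angles\xi^{-2s_0}\d\xi\lesssim\lambda^{2H_0},
\]
and $H_0\ge0$. If $H_0=0$ and $n\ge2$, then necessarily $s_0>\frac{n-1}2$. Since $E_0=H_0+s_0-\frac{n-1}2$, this proves \eqref{R4}.

\subsection{Necessity of \eqref{R5}}
Assume $s_0=\frac n2$ and $K_0=0$. Let
\[
  W=\{50\lambda\le\tau\le400\lambda,\ \abs{\xi-10\lambda e}\le2\lambda\}.
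\]
Define $U$ by $\abs\xi\le\lambda$ and $V$ by $\abs{\xi-10\lambda e}\le\lambda$, together with the conditions on $\tau$ in one row of the following table. The last column is what \eqref{F:1} then says.
\[
\begin{array}{c|c|c}
  U&V&\text{conclusion}\\ \hline
  100\lambda\le\tau\le200\lambda&100\lambda\le\tau\le200\lambda&\lambda^{1-2b_0}\log\lambda\lesssim\lambda^{2b_1+2b_2}\rule{0pt}{11pt}\\[2pt]
  \bigabs{\tau-\abs\xi}\le1&100\lambda\le\tau\le200\lambda&\log\lambda\lesssim\lambda^{2b_1+2b_2}\\[2pt]
  100\lambda\le\tau\le200\lambda&\bigabs{\tau-\abs\xi}\le1&\lambda^{1-2b_0}\log\lambda\lesssim\lambda^{1+2b_2}
\end{array}
\]
The rows give $A>0$, $B_0>0$ and $B_1>0$, respectively, and $B_2>0$ follows by symmetry. The necessity in Theorems \ref{B:Thm1} and \ref{B:Thm2} is now proved.

\section{Notation and preliminaries}\label{N}

From here to the end of \S\ref{P3} we assume the conditions of Theorem \ref{B:Thm1}, or those of Theorem \ref{B:Thm2} if $n=1$, and we prove \eqref{A:2}. Null sets are ignored.

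\subsection{Dyadic blocks}
The \emph{size} of a number $x\ge0$ is the dyadic $\Lambda$ with $\Lambda\le1+x<2\Lambda$. Given a triple with $X_0+X_1+X_2=0$, put $r_j=\abs{\xi_j}$, and let $L_j$ be the size of the modulation of $X_j$. Our hypotheses are invariant under permutations of the indices, so we may restrict $I$ to the region
\begin{equation}\label{N:1}
  r_0\le\min(r_1,r_2),\qquad L_1\le L_2 .
\end{equation}
There $r_2/2\le r_1\le2r_2$. Let $M$ and $N$ be the sizes of $r_0$ and $r_2$. Then $M\le N$, and the denominator in $I$ is
\begin{equation}\label{N:2}
  w=w_0(X_0)w_1(X_1)w_2(X_2)\sim M^{s_0}N^{K_0}L_0^{b_0}L_1^{b_1}L_2^{b_2}.
\end{equation}
A \emph{block} is the part of \eqref{N:1} on which $M,N,L_0,L_1,L_2$ and the sign of $\tau_1\tau_2$ have given values. The notation $L\ll L'$ means $2^{10}L\le L'$.

\subsection{Relations between the modulations}
Define
\[
  p=r_0+r_1-r_2,\qquad q=r_0-r_1+r_2,\qquad h=\min(p,q)=r_0-\abs{r_1-r_2}.
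\]
Then $p,q\ge0$ and $p+q=2r_0$. If $n=1$, then \eqref{N:1} forces $h=0$. We also need the sets
\[
  \Gamma_{M,R}=\{(\tau,\xi): M/2\le\abs\xi\le2M,\ R/2\le\abs\xi-\abs\tau\le2R\}.
\]

\begin{lemma}\label{N:Lem1}
The following statements hold in the region \eqref{N:1}.
\begin{itemize}
\item[(a)] $h\lesssim\max(L_0,L_1,L_2)$.
\item[(b)] If $L_0,L_1\ll L_2$, then $p$ or $q$ lies within $4\max(L_0,L_1)$ of $\bigabs{\abs{\tau_2}-r_2}$. In particular, $L_2\lesssim M$.
\item[(c)] If $L_2\ll L_0$ and $\tau_1\tau_2>0$, then $L_0\sim N$ and $L_2\le N$.
\item[(d)] If $L_2\ll L_0$ and $\tau_1\tau_2<0$, then $h\sim L_0\le M$ and $X_0\in\Gamma_{M,L_0}$. This case does not occur for $n=1$.
\end{itemize}
In cases \textup{(c)} and \textup{(d)} we have $r_1,r_2\in[N/4,4N]$.
\end{lemma}

\begin{proof}
Let $\epsilon_j$ be the sign of $\tau_j$, so that $\abs{\tau_j-\epsilon_jr_j}<2L_j$. The number $\abs{\sum\epsilon_jr_j}$ is one of $p$, $q$, $r_1+r_2\pm r_0$, hence is at least $h$. Since $\sum\tau_j=0$, we get (a).

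Up to an error of at most $2L_0+2L_1$, the number $\abs{\tau_2}-r_2=\abs{\tau_0+\tau_1}-r_2$ equals $r_1+\epsilon_0\epsilon_1r_0-r_2$, which is $p$ or $-q$. This proves (b).

In case (c), $\abs{\tau_0}-r_0$ is within $4L_2$ of $r_1+r_2-r_0\in[r_2,3r_2]$. Hence $L_0/4\le r_2\le3L_0$.

In case (d), $r_0-\abs{\tau_0}$ is within $4L_2$ of $h\ge0$. Its absolute value is at least $L_0-1>4L_2$, so it is positive. Thus $L_0-1\le r_0-\abs{\tau_0}<2L_0$, and (d) follows.

In both of the last two cases $r_2\ge1$, which gives the final assertion.
\end{proof}

\subsection{Volume estimates}
The bounds in the next lemma are of a standard type; compare \cite{FK,Tao}.

\begin{lemma}\label{N:Lem2}
Fix $\xi_2\ne0$ and $t>0$, and consider those $\xi_0$ for which $r_0\le\min(r_1,r_2,2M)$, where $\xi_1=-\xi_0-\xi_2$.
\begin{itemize}
\item[(a)] The set where $h\le t$ has measure $O\bigl(M^{\frac{n+1}2}t^{\frac{n-1}2}\bigr)$.
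\item[(b)] If $J\subset[t/4,4t]$ is an interval, the set where $p\in J$ or $q\in J$ has measure $O\bigl(M^{\frac{n+1}2}t^{\frac{n-3}2}\abs J\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\ge2$, and let $\theta$ be the angle between $\xi_0$ and $\xi_2$. Since $r_1^2=r_0^2+r_2^2+2r_0r_2\cos\theta$, polar coordinates show that the image of Lebesgue measure under $\xi_0\mapsto(r_0,r_1)$ is
\[
  c_n\,\frac{r_0r_1}{r_2}\,(r_0\sin\theta)^{n-3}\d r_0\d r_1 .
\]
Heron's formula gives $4r_0^2r_2^2\sin^2\theta=pq\,(r_1+r_2-r_0)(r_1+r_2+r_0)\sim pq\,r_2^2$. The image measure is therefore dominated by a constant times $M(pq)^{\frac{n-3}2}\d p\d q$ on $[0,4M]^2$. As $\frac{n-3}2>-1$, integration gives (a) and (b).

For $n=1$, (a) is trivial. In (b) we have $\{p,q\}=\{0,2r_0\}$, so the set has measure at most $\abs J$, and it is empty unless $t\lesssim M$.
\end{proof}

\subsection{Two summation arguments}\label{N:sum}
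Let $I_{\mathcal R}$ be the part of $I$ coming from a set $\mathcal R$ of triples. Applying the Cauchy--Schwarz inequality in $X_0$ and then in $X_2$, we obtain
\begin{equation}\label{N:3}
  I_{\mathcal R}\le\sup_{X_2}\Bigl(\int\chi_{\mathcal R}\,w^{-2}\d X_0\Bigr)^{1/2}\norm{f_0}\norm{f_1}\norm{f_2}.
\end{equation}
The same holds with the indices permuted.

Suppose that, for every fixed $X_2$, the set of $X_0$ belonging to a given block has measure $O(m)$. We then attach to the block the number
\[
  \Theta=\frac{m^{1/2}}{M^{s_0}N^{K_0}L_0^{b_0}L_1^{b_1}L_2^{b_2}} .
\]
The point $X_2$ determines $N$ and $L_2$. So by \eqref{N:2}, \eqref{N:3} and $\ell^1\subset\ell^2$, a union of blocks satisfies \eqref{A:2} as soon as
\begin{equation}\label{N:4}
  \sup_{N,L_2}\ \sum_{M,L_0,L_1}\Theta<\infty .
\end{equation}
When $X_2$ and $\xi_0$ are both fixed, $\tau_0$ is confined to a set of measure $O(\min(L_0,L_1))$. We may therefore take for $m$ the product of $\min(L_0,L_1)$ and any bound for the measure of the possible $\xi_0$.

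The second argument is Schur's test. By \eqref{R2} and Lemma \ref{F:Lem1},
\begin{equation}\label{N:5}
  \sum_{L'\le L}(L')^{-C}\rat L{L'}^{-D_i}\lesssim1\qquad(i=0,1,2).
\end{equation}
Consequently, if $E_0>0$, then for nonnegative sequences $\alpha$ and $\beta$,
\begin{equation}\label{N:6}
  \sum_{L_1\le L_2\le\Lambda}L_1^{-C}\rat{L_2}{L_1}^{-D_1}\rat{\Lambda}{L_2}^{-E_0}\alpha_\Lambda\beta_{L_2}
  \lesssim\norm\alpha_{\ell^2}\norm\beta_{\ell^2},
\end{equation}
where all three variables are summed. If instead $E_0=0$, then \eqref{R2} gives $C,D_1,D_2>0$.

\subsection{A square-summed bilinear estimate}
The proof of the next lemma rests on the doubling technique of \cite{KM,FK}. Estimate \eqref{N:7} is a dyadic counterpart of an endpoint estimate for free waves in \cite{FK}.

\begin{lemma}\label{N:Lem3}
Let $n\ge2$ and $L_1\le L_2$. Let $g_1,g_2\ge0$ be supported in $N/4\le\abs\xi\le4N$, with $\bigabs{\tau-\abs\xi}\le2L_1$ on the support of $g_1$ and $\bigabs{\tau+\abs\xi}\le2L_2$ on that of $g_2$. For $L_2\ll R\le M\le N$ put
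\[
  v_{M,R}=NM^{\frac{n-1}2}R^{\frac{n-3}2},\qquad
  a_{M,R}=\frac{\norm{g_1*g_2}_{L^2(\Gamma_{M,R})}}{(L_1L_2\,v_{M,R})^{1/2}} .
\]
Then, for every dyadic $y\ge1$,
\begin{align}
  \label{N:7}\sum_{(M,R):\,M/R=y}a_{M,R}^2&\lesssim\norm{g_1}^2\norm{g_2}^2,\\
  \label{N:8}\sum_{(M,R):\,N/M=y}a_{M,R}^2&\lesssim\log(2y)\,\norm{g_1}^2\norm{g_2}^2 .
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=c/N$, where $c>0$ is a small absolute constant, and set
\[
  \mathcal C=\{N/4\le\abs\xi\le4N,\ \bigabs{\tau-\abs\xi}\le\delta\}.
\]
Define $\Gamma^*_{M,R}$ like $\Gamma_{M,R}$, but with $R/4\le\abs\xi-\abs\tau\le4R$. Let $\rho=\sum v_{M,R}^{-1}\chi_{\Gamma^*_{M,R}}$, with the same range of summation as in the estimate to be proved. Put $\kappa=1$ for \eqref{N:7} and $\kappa=\log(2y)$ for \eqref{N:8}. We claim that, for all $P,P'\in\mathcal C$,
\begin{equation}\label{N:9}
  \int_{\mathcal U}\rho\lesssim\kappa\delta^2,\qquad\text{where }\ \mathcal U=\{X: P-X\in\mathcal C,\ P'+X\in\mathcal C\}.
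\end{equation}

\emph{Step 1: the claim implies the lemma.} Let $\phi,\psi\ge0$ be supported in $\mathcal C$, and write $T(X)=\int\phi(P)\psi(P-X)\d P$. Then
\[
  \int\rho\,T^2=\iiint\rho(X)\,\bigl[\phi(P)\psi(P')\bigr]\,\bigl[\phi(P'+X)\psi(P-X)\bigr]\d P\d P'\d X,
\]
where we integrate over the set on which all four points lie in $\mathcal C$. The map $(P,P',X)\mapsto(P'+X,P-X,X)$ is a measure preserving involution of this set, and it exchanges the two brackets. So the Cauchy--Schwarz inequality and \eqref{N:9} give
\begin{equation}\label{N:10}
  \int\rho\,T^2\le\iint\phi(P)^2\psi(P')^2\Bigl(\int_{\mathcal U}\rho\Bigr)\d P\d P'\lesssim\kappa\delta^2\norm\phi^2\norm\psi^2 .
\end{equation}
Now cut $g_1$, according to the value of $\tau-\abs\xi$, into $O(L_1/\delta)$ disjointly supported pieces, each a translate in $\tau$, by at most $3L_2$, of a function supported in $\mathcal C$. Cut $g_2(-\,\cdot)$ in the same way into $O(L_2/\delta)$ pieces. Each pair of pieces contributes to $g_1*g_2$ a function of the form $T$, translated in $\tau$ by at most $6L_2\le R/4$. Such a translation maps $\Gamma_{M,R}$ into $\Gamma^*_{M,R}$. By the triangle inequality, \eqref{N:10}, and the Cauchy--Schwarz inequality over the pieces,
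\[
  \sum v_{M,R}^{-1}\norm{g_1*g_2}^2_{L^2(\Gamma_{M,R})}\lesssim\kappa\delta^2\,\frac{L_1}\delta\,\frac{L_2}\delta\,\norm{g_1}^2\norm{g_2}^2,
\]
as required.

\emph{Step 2: the claim when $M/R=y$.} Let $Q(X,X')=\tau\tau'-\xi\cdot\xi'$ and $Q(X)=Q(X,X)$. On $\mathcal C$ we have $Q=O(N\delta)$. Hence, for $X\in\mathcal U$,
\begin{equation}\label{N:11}
  Q(X)-2Q(P,X)=O(N\delta),\qquad Q(X)+2Q(P',X)=O(N\delta).
\end{equation}
Write $Y=P+P'=(\tau_Y,\xi_Y)$, so that $\tau_Y\sim N$ and $\abs{\xi_Y}\le\tau_Y+2\delta$. Let $X=(\tau,r\omega)\in\mathcal U\cap\Gamma^*_{M,R}$, with $r>0$ and $\abs\omega=1$. Subtracting the relations \eqref{N:11} gives $Q(Y,X)=O(N\delta)$, that is,
\begin{equation}\label{N:12}
  \tau=rz+O(\delta),\qquad\text{where }z=z(\omega)=\xi_Y\cdot\omega/\tau_Y .
\end{equation}
It follows that $r(1-\abs z)=r-\abs\tau+O(\delta)\sim R$, so
\begin{equation}\label{N:13}
  1-z^2\sim1-\abs z\sim R/M=1/y .
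\end{equation}
Choose a unit vector $\omega_Y$ with $\xi_Y=\abs{\xi_Y}\omega_Y$. Then $\abs z\le\abs{\omega_Y\cdot\omega}+O(\delta/N)$, and therefore $1-\abs{\omega_Y\cdot\omega}\lesssim1/y$. This confines $\omega$ to a set of measure $O(y^{-\frac{n-1}2})$.

Next, insert \eqref{N:12} in the first relation of \eqref{N:11}. Since $r\lesssim N$, we get
\[
  (1-z^2)r^2+2r\,Q\bigl(P,(z,\omega)\bigr)=O(N\delta).
\]
By \eqref{N:13}, this says that $\abs{r(r-r_*)}\le\eta$, where $\eta\sim yN\delta$ and $r_*\in\R$ depends only on $\omega,P,P'$. The integral of $r\d r$ over the set of such $r>0$ is $O(\eta)$. Indeed, if $r_*\le2\sqrt\eta$, then $r\le3\sqrt\eta$. If $r_*>2\sqrt\eta$, then either $r\le\sqrt\eta$ or $\abs{r-r_*}\le2\eta/r_*$.

These restrictions on $\tau$, $r$ and $\omega$ depend on $(M,R)$ only through $y$. The sets $\Gamma^*_{M,M/y}$ have bounded overlap, and $v_{M,M/y}=NM^{n-2}y^{-\frac{n-3}2}$. Thus $\rho\lesssim N^{-1}y^{\frac{n-3}2}r^{2-n}$. As $\d X=r^{n-1}\d\tau\d r\d\omega$, we conclude that
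\[
  \int_{\mathcal U}\rho\lesssim N^{-1}y^{\frac{n-3}2}\cdot\delta\cdot yN\delta\cdot y^{-\frac{n-1}2}=\delta^2 .
\]

\emph{Step 3: the claim when $N/M=y$.} Now $M$ is fixed. By Step 2, each $R$ contributes $O(\delta^2)$, so it suffices to show that $\mathcal U$ meets $\Gamma^*_{M,R}$ for only $O(\log(2y))$ values of $R$. Let $X$ lie in the intersection, and put $Z=P-X$ and $Z'=P'+X$. Then $Z+Z'=Y$. Since $P,Z'\in\mathcal C$, we have $Q(P,Z')\ge-O(N\delta)$. Therefore
\[
  MR\sim-Q(X)=2Q(P,Z)+O(N\delta)\le2Q(P,Y)+O(N\delta)=Q(Y)+O(N\delta).
\]
As $N\delta=c$ is small, $MR\lesssim Q(Y)$. On the other hand, $Q(Y)\le\tau_Y^2(1-z^2)\lesssim N^2R/M$, as in \eqref{N:13}. Hence $Q(Y)>0$ and
\[
  y^{-2}\,\frac{Q(Y)}M\lesssim R\lesssim\frac{Q(Y)}M,
\]
which leaves $O(\log(2y))$ dyadic values of $R$.
\end{proof}

\section{The case $L_0\lesssim L_2$}\label{P1}

Here we treat the blocks with $L_0<2^{10}L_2$ by verifying \eqref{N:4}. Thus $N$ and $L=L_2$ are fixed. Choose $\{i,j\}=\{0,1\}$ with $L_i\le L_j$, and note that $L_i\le L$. Either $L_j\ll L$, or $L_j\sim L$; in the latter case $L_j$ takes $O(1)$ values.

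\subsection{The subcase $L_j\ll L$}
By Lemma \ref{N:Lem1}(b), $L\lesssim M$, and for fixed $X_2$ one of $p,q$ lies in a fixed interval $J\subset[L/4,4L]$ of length $8L_j$. Lemma \ref{N:Lem2}(b) allows us to take $m=L_iL_jM^{\frac{n+1}2}L^{\frac{n-3}2}$. Then
\[
  \Theta=\biggl[L_i^{-C}\rat{L_j}{L_i}^{-D_i}\rat L{L_j}^{-E_2}\biggr]\biggl[\rat ML^{-F}\rat NM^{-K_0}\biggr].
\]
In each bracket the product of the bases is fixed. By Lemma \ref{F:Lem1}, the sum of the first bracket over $L_i,L_j$ is bounded because of \eqref{R2}, and the sum of the second over $M$ is bounded because of \eqref{R3}, or \eqref{R6} if $n=1$.

\subsection{The subcase $L_j\sim L$ with $L\le M$}
Now $h\lesssim L$ by Lemma \ref{N:Lem1}(a), and Lemma \ref{N:Lem2}(a) gives $m=L_iM^{\frac{n+1}2}L^{\frac{n-1}2}$. Hence
\[
  \Theta\sim\biggl[L_i^{-C}\rat L{L_i}^{-D_i}\biggr]\biggl[\rat ML^{-F}\rat NM^{-K_0}\biggr],
\]
and we sum as before.

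\subsection{The subcase $L_j\sim L$ with $M<L$}
We use the trivial bound $m=L_iM^n$. Then \eqref{N:4} follows from the next lemma, which will be used again in \S\ref{P2}.

\begin{lemma}\label{P1:Lem}
For $i=0,1$, uniformly in $L$ and $N$,
\[
  S_i(L,N):=\sum_{L'\le L}\ \sum_{M\le\min(L,N)}(L')^{\frac12-b_i}L^{-B_i}M^{\frac n2-s_0}N^{-K_0}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Since $K_0\ge0$, we may assume that $N\le L$. With $\sigma$ as in \eqref{B:2}, we have $S_i(L,N)=S'S''$, where
\[
  S'=\sum_{L'\le L}(L')^{-A}\rat L{L'}^{-B_i},\qquad S''=\sum_{M\le N}M^{-\sigma}\rat NM^{-K_0}.
\]
\begin{itemize}
\item If $\sigma<0$, then $S''\lesssim N^{-\sigma}\le L^{-\sigma}$. By \eqref{B:2}, $L^{-\sigma}S'$ is the sum in \eqref{N:5}, which is bounded.
\item If $\sigma\ge0$ and $\sigma,K_0$ are not both zero, then $S'$ and $S''$ are bounded, by \eqref{R1} and Lemma \ref{F:Lem1}.
\item If $\sigma=K_0=0$, then $s_0=\frac n2$, and \eqref{R5} gives $A,B_i>0$. Hence $S'\lesssim L^{-\varepsilon}$ for some $\varepsilon>0$, while $S''\lesssim\log(2L)$.\qedhere
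\end{itemize}
\end{proof}

\section{The case $L_2\ll L_0$ with equal signs}\label{P2}

Assume that $L_2\ll L_0$ and $\tau_1\tau_2>0$. By Lemma \ref{N:Lem1}(c), $L_0$ takes $O(1)$ values for each $N$, we have $L_2\le N$, and
\begin{equation}\label{P2:1}
  w\sim M^{s_0}N^{H_0}L_1^{b_1}L_2^{b_2}.
\end{equation}

In this section and the next, $f_1^N$ and $f_2^N$ are the restrictions of $f_1$ and $f_2$ to $N/4\le\abs\xi\le4N$, and $f_0^M$ is the restriction of $f_0$ to the set where $\abs\xi$ has size $M$. A second superscript further restricts the modulation to the indicated size. Since $\sum_N\norm{f_1^N}\norm{f_2^N}\lesssim\norm{f_1}\norm{f_2}$, an alternative to verifying \eqref{N:4} is to show that the blocks with a given $N$ contribute
\begin{equation}\label{P2:2}
  O\bigl(\norm{f_0}\norm{f_1^N}\norm{f_2^N}\bigr).
\end{equation}

\subsection{The subcase $M\le L_2$}
Take $m=L_1M^n$. Since $H_0\ge0$, $L_2\le N$ and $b_2+H_0=B_1+K_0$,
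\[
  \Theta\sim L_1^{\frac12-b_1}L_2^{-b_2}M^{\frac n2-s_0}N^{-H_0}\le L_1^{\frac12-b_1}L_2^{-B_1}M^{\frac n2-s_0}L_2^{-K_0}.
\]
The sum in \eqref{N:4} is thus $O(S_1(L_2,L_2))$, and Lemma \ref{P1:Lem} applies.

\subsection{The subcase $L_2<M$}
We localize to cubes, as in \cite{KT,Tao}. Tile $\R^n$ by cubes $\mathcal Q$ of side $M$. If $\xi_1\in\mathcal Q$, then $-\xi_2$ lies in the concentric cube of side $5M$.

Fix a block, a cube and $X_0$, and write $\xi_1=r\omega$ with $\abs\omega=1$. Then $r\ge r_0$, $r\sim N$, and
\[
  r+\abs{r\omega+\xi_0}=\abs{\tau_0}+O(L_2).
\]
The left side has derivative at least $1$ in $r$ for $r>r_0$. So for each $\omega$, the variable $r$ is confined to a set of measure $O(L_2)$. The condition $\xi_1\in\mathcal Q$ confines $\omega$ to a set of measure $O((M/N)^{n-1})$. Given $\xi_1$, the variable $\tau_1$ lies in a set of measure $O(L_1)$. The possible $X_1$ therefore form a set of measure
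\begin{equation}\label{P2:3}
  O(L_1L_2M^{n-1}).
\end{equation}
Apply \eqref{N:3} with $X_0$ frozen, and then sum over the cubes by the Cauchy--Schwarz inequality in $f_1$ and $f_2$. In view of \eqref{P2:1}, the block contributes at most a constant times
\[
  L_1^{-C}\rat{L_2}{L_1}^{-D_1}\rat M{L_2}^{-E_0}\rat NM^{-H_0}\norm{f_0^M}\norm{f_1^N}\norm{f_2^{N,L_2}} .
\]
It remains to sum over $L_1\le L_2<M\le N$.
\begin{itemize}
\item If $E_0>0$, we discard $(N/M)^{-H_0}$, and \eqref{N:6} gives \eqref{P2:2}.
\item If $E_0=0<H_0$, then also $C,D_1>0$. The sums over $L_1$, $L_2/L_1$ and $N/M$ converge, and \eqref{P2:2} follows.
\item If $E_0=H_0=0$, then $n=1$ by \eqref{R4}, and hence $s_0=0$. Moreover, $D_1,D_2>0$ means that $b_1,b_2>\frac12$. Now $w\sim L_1^{b_1}L_2^{b_2}$. In one dimension the proof of \eqref{P2:3} needs no cubes, and it applies to the union of all blocks of this subcase with given $L_1,L_2$. By \eqref{N:3} with $X_0$ frozen, this union satisfies \eqref{A:2} with constant $O(L_1^{1/2-b_1}L_2^{1/2-b_2})$, which is summable.
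\end{itemize}

\section{The case $L_2\ll L_0$ with opposite signs}\label{P3}

Assume finally that $L_2\ll L_0$ and $\tau_1\tau_2<0$, and write $R=L_0$. By Lemma \ref{N:Lem1}(d), we have $n\ge2$, so that \eqref{R3} is available, and
\[
  L_1\le L_2\ll R\le M\le N,\qquad h\sim R,\qquad X_0\in\Gamma_{M,R}.
\]
We compare $L_2$ with $RM/N$.

\subsection{The subcase $L_2\ge RM/N$}
By Lemma \ref{N:Lem2}(a) we may take $m=L_1M^{\frac{n+1}2}R^{\frac{n-1}2}$. This gives
\[
  \Theta=\biggl[L_1^{-C}\rat{L_2}{L_1}^{-D_1}\biggr]x_1^{-G_0}x_2^{-F}x_3^{-K_0},
\]
where
\[
  x_1=\frac R{L_2},\qquad x_2=\frac MR,\qquad x_3=\frac{NL_2}{RM}.
\]
The bracket is summed over $L_1$ by \eqref{N:5}. For fixed $N$ and $L_2$, the numbers $x_\nu\ge1$ determine $M$ and $R$, and they satisfy $x_1^2x_2x_3=N/L_2$. Hence \eqref{N:4} follows from \eqref{R3} and Lemma \ref{F:Lem1}.

\subsection{The subcase $L_2<RM/N$}
We fix $N$ and prove \eqref{P2:2}. After reflecting all three frequencies if necessary, we may assume that $f_1$ is supported in $\tau>0$ and $f_2$ in $\tau<0$. Let $a_{M,R}^{L_1,L_2}$ be the numbers of Lemma \ref{N:Lem3} for $g_1=f_1^{N,L_1}$ and $g_2=f_2^{N,L_2}$. The set $\Gamma_{M,R}$ is symmetric about the origin, so by the Cauchy--Schwarz inequality in $X_0$, a block contributes at most a constant times
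\[
  \frac{(L_1L_2\,v_{M,R})^{1/2}}{M^{s_0}N^{K_0}R^{b_0}L_1^{b_1}L_2^{b_2}}\,\norm{f_0^{M,R}}\,a_{M,R}^{L_1,L_2}.
\]
With $\Lambda=RM/N$, this equals
\begin{equation}\label{P3:1}
  L_1^{-C}\rat{L_2}{L_1}^{-D_1}\rat\Lambda{L_2}^{-E_0}\rat MR^{-F}\rat NM^{-G_0}\norm{f_0^{M,R}}\,a_{M,R}^{L_1,L_2}.
\end{equation}

By \eqref{R3}, at least one of $F$ and $G_0$ is positive. Put $y=M/R$ if $F>0$, and $y=N/M$ otherwise. In either case
\[
  \rat MR^{-F}\rat NM^{-G_0}\le y^{-\gamma}
\]
with a fixed $\gamma>0$. We first sum \eqref{P3:1} over the blocks with a given value of $y$. For these blocks, the pair $(M,R)$ is determined by $\Lambda$.
\begin{itemize}
\item If $E_0>0$, we use the bound $a_{M,R}^{L_1,L_2}\lesssim\norm{f_1^N}\norm{f_2^{N,L_2}}$, which is contained in \eqref{N:7}. Then we apply \eqref{N:6} with $\alpha_\Lambda=\norm{f_0^{M,R}}$ and $\beta_{L_2}=\norm{f_2^{N,L_2}}$.
\item If $E_0=0$, we fix $L_1,L_2$ and sum over $(M,R)$ by the Cauchy--Schwarz inequality, using \eqref{N:7} or \eqref{N:8} according to the definition of $y$. The remaining sum over $L_1$ and $L_2/L_1$ converges, since $C,D_1>0$.
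\end{itemize}
In both cases the result is at most a constant times
\[
  y^{-\gamma}\bigl(\log(2y)\bigr)^{1/2}\norm{f_0}\norm{f_1^N}\norm{f_2^N}.
\]
Summing over dyadic $y\ge1$, we obtain \eqref{P2:2}.

Every block falls under one of the cases in \S\S\ref{P1}--\ref{P3}, so Theorems \ref{B:Thm1} and \ref{B:Thm2} are proved.

\section{Comparison with the earlier rules on the boundary}\label{Z}

Put $B=\min_jB_j$, $D=\min_jD_j$ and $E=\min(E_0,E_1,E_2,F)$. In our notation, the three rules of \cite[\S2.3]{DFS} are the following, for every $j$.
\begin{align}
  \label{Z:1}&\text{At most one of $A$, $B$ is zero.}\\
  \label{Z:2}&\text{At most one of $C$, $D$, $E$, $\min(H_j,K_j)$ is zero.}\\
  \label{Z:3}&\text{At most one of $C$, $D$, $E$, $G_j$, $K_j$ is zero.}
\end{align}

\begin{corollary}
For every $n\ge1$, each point of $\Omega$ which satisfies \eqref{Z:1}--\eqref{Z:3} is a product. Moreover, every product satisfies \eqref{Z:1}.
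\end{corollary}

\begin{proof}
Rule \eqref{Z:1} is the same as \eqref{R1}. Rule \eqref{Z:2} implies \eqref{R2} and \eqref{R4}, and rule \eqref{Z:3} implies \eqref{R3} and \eqref{R6}. If $s_j=\frac n2$ and $K_j=0$, then $\sigma=0$, so $A=C$ and $B=D$ by \eqref{B:2}. These numbers are positive by \eqref{Z:3}, which gives \eqref{R5}. Now apply Theorems \ref{B:Thm1} and \ref{B:Thm2}.
\end{proof}

Some products which violate \eqref{Z:2} or \eqref{Z:3} were found in \cite[Theorem 8.2]{DFS}, for $n=3$, $b_0<0$ and $b_1,b_2>\frac12$. Such products also exist when all the $b_j$ are nonnegative. The following table gives five points of $\Omega$ for $n=3$, each with the complete list of those of the 21 numbers which vanish there.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
  (s_0,s_1,s_2)&(b_0,b_1,b_2)&\text{zeros}&\text{rules violated}\\ \hline
  (\frac13,\frac13,\frac13)&(\frac13,\frac13,\frac13)&C,\ F&\text{\eqref{Z:2}, \eqref{Z:3}}\\
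  (\frac13,\frac13,\frac13)&(1,\frac14,\frac14)&D_0,\ F&\text{\eqref{Z:2}, \eqref{Z:3}}\\
  (\frac75,0,0)&(\frac15,\frac15,\frac15)&C,\ K_0&\text{\eqref{Z:2}, \eqref{Z:3}}\\
  (1,\frac18,\frac18)&(0,\frac38,\frac38)&C,\ G_0&\text{\eqref{Z:3}}\\
  (1,\frac18,\frac18)&(0,1,\frac14)&D_1,\ G_0&\text{\eqref{Z:3}}
\end{array}
\]
All five satisfy \eqref{R1}--\eqref{R5}, and so they are products by Theorem \ref{B:Thm1}.

\end{document}
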